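\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\pl}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\G}{\mathcal G}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcC}{\mathcal C}
\newcommand{\bN}{\mathbf N}
\newcommand{\nb}{\nabla_{X,z}}
\newcommand{\Db}{\Delta_{X,z}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Justification of modulation equations for gravity water waves]{A short justification of the modulation equations for interacting gravity water waves of finite depth}
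\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three weakly modulated, non-resonant gravity wave trains over a flat bottom in one or two horizontal dimensions. We give a short proof of Giannoulis' theorem that their modulation equations of leading and next-to-leading order are valid for times $O(1/\ep)$. After a frequency cut-off, the approximation is realized as an exact potential flow in a fixed strip containing the fluid. Taylor's formula then bounds its residual, and one energy estimate bounds its distance to the true flow. From the Cauchy theory we use only local well-posedness and a continuation criterion. The result holds on every bounded macroscopic time interval, with constants independent of $\ep$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Modulation equations replace the water-waves problem by a simpler system for the envelopes of a few carrier waves. Their justification has two parts. The approximation built from the envelopes must solve the original problem up to a small residual, and exact solutions must stay near it for as long as the envelopes need to evolve.

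For water of finite depth, a general well-posedness and stability theory is due to Alvarez-Samaniego and Lannes \cite{ASL,Lannes}. Residual estimates for a single wave packet go back to \cite{CSS92,CSS97}. The nonlinear Schr\"odinger approximation was justified in \cite{TW,Totz} for infinite depth, and in \cite{DSW} for finite depth and one horizontal dimension. Resonant capillary-gravity triads were treated in \cite{SW}. Our subject is the theorem of Giannoulis \cite[Theorem 4.2]{G} on three non-resonant gravity waves, whose setting we now describe.

\medskip

Let $d\in\{1,2\}$, and let the depth be $h=\sqrt\mu$ with $1\le\mu\le\mu_{\max}$. In the Zakharov--Craig--Sulem formulation, the elevation $\zeta$ and the surface potential $\psi$ satisfy
\begin{equation}\label{ww}
\pl_t\zeta=\G[\zeta]\psi,\qquad
\pl_t\psi+\zeta+\frac12|\nabla\psi|^2-\frac{(\G[\zeta]\psi+\nabla\zeta\cdot\nabla\psi)^2}{2(1+|\nabla\zeta|^2)}=0 .
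\end{equation}
Here $\nabla$ is the gradient in $X\in\R^d$, and $\G[\zeta]\psi=\bN\cdot\nb\Phi|_{z=\zeta}$ with $\bN=(-\nabla\zeta,1)$. The potential $\Phi$ is harmonic in $\Omega=\{-h<z<\zeta\}$, equals $\psi$ on the surface, and has $\pl_z\Phi=0$ on the bottom. With $D=-\ii\nabla$ we have
\[
\G_0:=\G[0]=g_0(D),\qquad g_0(\xi)=|\xi|\tanh(h|\xi|).
\]
The symbol $g_0$ is smooth on all of $\R^d$. The dispersion function is $\om=\sqrt{g_0}$, and $\mathcal H_\om$ is its Hessian.

\begin{notation}\label{nota}
(1) The macroscopic variables are $t'=\ep t\in[0,T_0]$ and $X'=\ep X$, with derivatives $\pl_t',\nabla',\Delta'$. Functions of $(t',X')$ are called amplitudes.

(2) We fix distinct $\xi_1,\xi_2,\xi_3\in\R^d\setminus\{0\}$ and put $\om_j=\om(\xi_j)$, $\nabla\om_j=\nabla\om(\xi_j)$ and $\kappa_j=\om_j^4-|\xi_j|^2$. For $\nu\in\mathbb Z^3$ let $|\nu|=\sum|\nu_j|$, $\xi_\nu=\sum\nu_j\xi_j$, $\om_\nu=\sum\nu_j\om_j$, and
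\[
\ee_\nu=\ee^{\ii(\xi_\nu\cdot X-\om_\nu t)},\qquad
L_\nu=\begin{pmatrix}-\ii\om_\nu&-g_0(\xi_\nu)\\ 1&-\ii\om_\nu\end{pmatrix}.
\]
The index $j$ also stands for the $j$-th unit vector. Harmonics are always collected according to their index $\nu$, and $[f]_\nu$ is the coefficient of $\ee_\nu$ in $f$. We assume the \emph{non-resonance conditions}
\begin{equation}\label{nonres}
\det L_\nu=g_0(\xi_\nu)-\om_\nu^2\ne0\qquad\text{for }|\nu|=2,3 .
\end{equation}

(3) For $U=(\zeta,\psi)^T$, the residual in the cubic truncation of \eqref{ww} is
\[
\Res(U)=\pl_tU-\mcL U-\mcQ(U)-\mcC(U),\qquad \mcL U=(\G_0\psi,-\zeta)^T,
\]
where
\begin{align*}
\mcQ(U)&=\begin{pmatrix}-\G_0(\zeta\G_0\psi)-\nabla\cdot(\zeta\nabla\psi)\\[2pt] \frac12(\G_0\psi)^2-\frac12|\nabla\psi|^2\end{pmatrix},\\
\mcC(U)&=\begin{pmatrix}\G_0(\zeta\G_0(\zeta\G_0\psi))+\frac12\Delta(\zeta^2\G_0\psi)+\frac12\G_0(\zeta^2\Delta\psi)\\[2pt] -\big(\G_0(\zeta\G_0\psi)+\zeta\Delta\psi\big)\G_0\psi\end{pmatrix}.
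\end{align*}
We write $\mcQ_0,\mcC_0$ for the same expressions with the amplitudes treated as constants, so that a multiplier $p(D)$ acts on $A\ee_\nu$ as the number $p(\xi_\nu)$.

(4) Norms on $\R^d$ are written $|\cdot|$ and norms on $\Omega$ are written $\|\cdot\|$. The space $\dot H^k$ consists of the $f\in L^2_{loc}$ with $|f|_{\dot H^k}:=|\nabla f|_{H^{k-1}}<\infty$.
\end{notation}

The approximation to be justified is $\ep U_{a,1}$, where $U_{a,1}=U_0+\ep U_1$ and
\begin{equation}\label{ansatz}
\begin{aligned}
U_0&=\sum_j\begin{pmatrix}\ii\om_j\\1\end{pmatrix}\psi_{0j}\ee_j+\cc+\begin{pmatrix}0\\ \psi_{00}\end{pmatrix},\\
U_1&=\sum_j\begin{pmatrix}\ii\om_j\psi_{1j}+\nabla\om_j\cdot\nabla'\psi_{0j}\\ \psi_{1j}\end{pmatrix}\ee_j+\cc+Y+\begin{pmatrix}\zeta_{10}\\0\end{pmatrix}.
\end{aligned}
\end{equation}
Here $\cc$ is the complex conjugate of the preceding sum, $\psi_{00}$ is real, and
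\[
Y=\sum_{|\nu|=2}L_\nu^{-1}[\mcQ_0(U_0)]_\nu\,\ee_\nu,\qquad
\zeta_{10}=B_0-\pl_t'\psi_{00},\qquad B_0=\sum_j\kappa_j|\psi_{0j}|^2 .
\]
The amplitudes solve the modulation equations
\begin{equation}\label{mod}
\begin{cases}
\pl_t'\psi_{0j}+\nabla\om_j\cdot\nabla'\psi_{0j}=0,\\[2pt]
{\pl_t'}^2\psi_{00}-h\Delta'\psi_{00}=\sum_j(\kappa_j\pl_t'+2\om_j\xi_j\cdot\nabla')|\psi_{0j}|^2,\\[2pt]
\pl_t'\psi_{1j}+\nabla\om_j\cdot\nabla'\psi_{1j}=E_j,
\end{cases}
\end{equation}
with
\begin{align*}
E_j&=\frac\ii2\nabla'\cdot\mathcal H_\om(\xi_j)\nabla'\psi_{0j}-\ii\psi_{0j}\Big(\frac{\kappa_j}{2\om_j}\pl_t'+\xi_j\cdot\nabla'\Big)\psi_{00}+\tilde E_j,\\
\tilde E_j&=\frac{\ii\kappa_j}{2\om_j}B_0\psi_{0j}-\frac{\ii}{2\om_j}C_j+\frac12D_j,\qquad
\begin{pmatrix}C_j\\D_j\end{pmatrix}=[\mcQ_0(U_0+Y)+\mcC_0(U_0)]_j .
\end{align*}
The coefficients of $Y$ are the quadratic terms $(\zeta_{1ji},\psi_{1ji})^T$ of \cite{G}, and $C_j,D_j$ are the cubic terms multiplied out in the appendix of that paper. We never need them in expanded form. We fix an integer $N\ge5$ and initial data
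\begin{equation}\label{data}
\psi^0_{0j}\in H^{N+6},\qquad(\psi^0_{00},\pl_t'\psi^0_{00})\in H^{N+5}\times H^{N+4},\qquad\psi^0_{1j}\in H^{N+4}.
\end{equation}

The main result, Theorem \ref{main}, says that a solution of \eqref{ww} starting within $O(\delta)$ of $\ep U_{a,1}$ exists and stays within $O(\delta)$ of it up to time $T_0/\ep$, where
\[
\delta=\ep^{3-d/2}\le\ep^2 .
\]
Throughout, $\ep$ is sufficiently small. Constants, including those implied by $\lesssim$, may depend on $N$, $T_0$, $\mu_{\max}$, the $\xi_j$, a lower bound for the moduli of the determinants \eqref{nonres}, and the norms of the data \eqref{data}. They do not depend on $\ep$.

\medskip

The proof in \cite{G} expands the Dirichlet--Neumann operator with remainder estimates, computes every harmonic through third order, and applies the large-time existence and stability theorems \cite[Theorems 4.16, 4.18]{Lannes}. We avoid all three steps. If the approximation has bounded spectrum, its potential is harmonic in a fixed strip reaching above the surface. In Section \ref{S2} this reduces the residual estimate to Taylor's formula. In Section \ref{S3} we check one scalar condition for each carrier wave and one for the mean field, and compute no other coefficient. In Section \ref{S4} the strip is used again: the approximate velocity solves Euler's equations exactly in the true fluid domain, so the two flows can be subtracted there.

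This argument also settles a point of uniformity. The existence time and the stability constant used in \cite{G} depend on a Sobolev norm of $U(0)/\ep$. For a wave packet this norm is of order $\ep^{-d/2}$, so those theorems do not by themselves give bounds independent of $\ep$. In our energy estimate the growth rate involves only $L^\infty$-norms of the approximation and its derivatives.

Several ingredients are known. Expanding the potential about the rest level is Stokes' method; in the variables $(\zeta,\psi)$ it appears in \cite{West,CS}, and $\mcQ,\mcC$ come from the Craig--Sulem series. Correctors and Fourier cut-offs are standard in modulation theory \cite{KSM,DSW}. Our energy is a version for differences of that of Christodoulou and Lindblad \cite{CL}, and is closely related to Alinhac's good unknown as used in \cite{Lannes}. An Eulerian comparison of two free-surface flows, at the $L^2$ level, is made in \cite{IPTT}.

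\section{Two-scale approximations and their residuals}\label{S2}

For an $\ep$-dependent function $f$ on $[0,T_0/\ep]\times\R^d$, we write $f=\mcO(\ep^m)$ if, uniformly in $t$,
\[
|\pl_t^lf|_{W^{k,\infty}}+\ep^{d/2}|\pl_t^lf|_{H^k}\le C_k\ep^m\qquad\text{for $l=0,1$ and all $k\ge0$.}
\]
Orders add under multiplication. They are preserved by multipliers with symbols in $C_c^\infty$, since these have integrable kernels. We call $f$ \emph{band-limited} if its spatial spectrum lies in a ball independent of $t$ and $\ep$. Products and multipliers preserve this property. On band-limited functions, $\G_0$, $\nabla$ and $\Delta$ act as multipliers with symbols in $C_c^\infty$. In particular, for such functions it suffices to check the above bound for $k=0$.

We first show that an approximate solution of the cubic system yields a potential flow which almost satisfies the boundary conditions of the full problem.

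\begin{proposition}\label{flow}
Let $W=(\zeta_a,\psi_a)^T$ be real and band-limited, with $W,\pl_tW=\mcO(\ep)$ and $\Res(W)=\mcO(\ep^4)$. Then there is a harmonic function $\Phi_a$ on $S=\R^d\times[-h,1]$, with $\pl_z\Phi_a=0$ at $z=-h$, such that $\pl_z^m\Phi_a$ and $\pl_t\pl_z^m\Phi_a$ are $\mcO(\ep)$ for each $m\ge0$, uniformly in $z$. Moreover, with
\[
v_a=\nb\Phi_a,\qquad b=\pl_t\Phi_a+\tfrac12|v_a|^2,\qquad\bN_a=(-\nabla\zeta_a,1),
\]
the three functions
\[
r_0=\Phi_a|_{z=\zeta_a}-\psi_a,\qquad r_1=\pl_t\zeta_a-\bN_a\cdot v_a|_{z=\zeta_a},\qquad r_2=\zeta_a+b|_{z=\zeta_a}
\]
are $\mcO(\ep^4)$.
\end{proposition}

\begin{proof}
We drop the index $a$ and set
\[
\varphi=\psi-\zeta\G_0\psi+\zeta\G_0(\zeta\G_0\psi)+\tfrac12\zeta^2\Delta\psi,\qquad
\Phi=\frac{\cosh((z+h)|D|)}{\cosh(h|D|)}\varphi .
\]
The symbol is smooth in $(\xi,z)$ and $\varphi$ is band-limited. Hence $\Phi$ is defined on $S$ and has the stated properties. At $z=0$ we have $(\Phi,\pl_z\Phi,\pl_z^2\Phi)=(\varphi,\G_0\varphi,-\Delta\varphi)$. Taylor's formula in $z$, with integral remainder, gives
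\begin{align*}
\tilde\psi:=\Phi|_{z=\zeta}&=\varphi+\zeta\G_0\varphi-\tfrac12\zeta^2\Delta\varphi+\mcO(\ep^4)=\psi+\mcO(\ep^4),\\
w:=\pl_z\Phi|_{z=\zeta}&=\G_0\psi-\G_0(\zeta\G_0\psi)-\zeta\Delta\psi+\mcO(\ep^3).
\end{align*}
Thus $r_0=\mcO(\ep^4)$. Each term of $r_0$ is at least quartic and $\pl_tW=\mcO(\ep)$, so $\pl_tr_0=\mcO(\ep^4)$ as well. Since $\Phi$ is harmonic,
\begin{align*}
\bN\cdot\nb\Phi|_{z=\zeta}&=\G_0\varphi-\nabla\cdot\int_0^\zeta\nabla\Phi\,dz\\
&=\G_0\varphi-\nabla\cdot\big(\zeta\nabla\varphi+\tfrac12\zeta^2\nabla\G_0\varphi\big)+\mcO(\ep^4).
\end{align*}
Insert $\varphi$ and use $\zeta\nabla(\zeta f)-\frac12\zeta^2\nabla f=\frac12\nabla(\zeta^2f)$ with $f=\G_0\psi$. Up to $\mcO(\ep^4)$, the result is the first component of $\mcL W+\mcQ(W)+\mcC(W)$. Hence $r_1=\mcO(\ep^4)$. Finally, the chain rule gives
\[
r_2=\pl_t\tilde\psi+\zeta+\tfrac12|\nabla\tilde\psi|^2-\tfrac12(1+|\nabla\zeta|^2)w^2-wr_1 .
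\]
By the formulas for $\tilde\psi$ and $w$, this is the second component of $\Res(W)$ up to $\mcO(\ep^4)$.
\end{proof}

The hypothesis on $\Res(W)$ can be checked by a formal computation. By the \emph{formal expansion} of an expression we mean the series in $\ep$ obtained by letting $\pl_t$ act on the amplitude of $\ee_\nu$ as $-\ii\om_\nu+\ep\pl_t'$, and $p(D)$ as the Taylor series of $p(\xi_\nu+\ep D')$, where $D'=-\ii\nabla'$. Fix a real, even $\chi\in C_c^\infty(\R^d)$ which equals $1$ near all $\xi_\nu$ with $|\nu|\le3$.

\begin{lemma}\label{cutoff}
Let $U_m=\sum_{|\nu|\le3}U_{m\nu}\ee_\nu$, $m=0,1,2$, be real, with amplitudes in $C^2([0,T_0];H^N)$ independent of $\ep$. Then
\begin{equation}\label{W}
W=\chi(D)(\ep U_0+\ep^2U_1+\ep^3U_2)
\end{equation}
satisfies $W,\pl_tW=\mcO(\ep)$ and
\begin{equation}\label{close}
|W-\ep U_0-\ep^2U_1|_{H^N}\lesssim\delta .
\end{equation}
If the formal expansion of $\Res(\ep U_0+\ep^2U_1+\ep^3U_2)$ vanishes through order $\ep^3$, then $\Res(W)=\mcO(\ep^4)$.
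\end{lemma}

\begin{proof}
For an amplitude $A$ we have $|A\ee_\nu|_2=\ep^{-d/2}|A|_2$ and $|A\ee_\nu|_\infty\lesssim|A|_{H^2}$. This gives the first claim. From $(1+|\xi|)^N|1-\chi(\xi)|\lesssim|\xi-\xi_\nu|^N$ we get $|(1-\chi(D))(A\ee_\nu)|_{H^N}\lesssim\ep^{N-d/2}|A|_{H^N}$, and \eqref{close} follows.

Now consider finite sums $\sum_{m=1}^4\ep^m\sum_\nu f_{m\nu}\ee_\nu$ in which $f_{m\nu}$ is bounded in $C^1([0,T_0];H^{6-m})$, and is independent of $\ep$ for $m\le3$. This class is closed under products, because $H^k$ is an algebra for $k\ge2$. It is also closed under $p(D)$ for $p\in C_c^\infty$. Indeed,
\[
p(D)(f_{m\nu}\ee_\nu)=\big(p(\xi_\nu+\ep D')f_{m\nu}\big)\ee_\nu,
\]
and the Taylor remainder of order $4-m$ maps $H^{6-m}$ to $H^2$ with norm $\lesssim\ep^{4-m}$. Hence $W$, $\pl_tW$ and $\Res(W)$ belong to the class, and their coefficients with $m\le3$ are the formal ones. The cut-off does not affect these coefficients, since its Taylor series at each $\xi_\nu$ with $|\nu|\le3$ is $1$. So only the term $m=4$ remains in the band-limited function $\Res(W)$.
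\end{proof}

\section{The modulation equations as solvability conditions}\label{S3}

From now on $U_0$ and $U_1$ are given by \eqref{ansatz}. Solved in the order written, the equations \eqref{mod} are linear with constant coefficients. For the data \eqref{data} and $0\le l\le5$, Duhamel's formula shows that ${\pl_t'}^l(\psi_{0j},\psi_{00},\psi_{1j})$ is continuous on $[0,T_0]$ with values in $H^{N+6-l}\times H^{N+5-l}\times H^{N+4-l}$. So all space-time derivatives of order at most $4$ of the amplitudes of $U_0,U_1$ lie in $C([0,T_0];H^N)$.

\begin{proposition}\label{corrector}
There is a $U_2$ for which all the hypotheses of Lemma \ref{cutoff} hold, including the vanishing of the formal expansion.
\end{proposition}

\begin{proof}
To leading order, $\pl_t-\mcL$ acts on the amplitude of $\ee_\nu$ as $L_\nu$, and $L_\nu[U_0]_\nu=0$. So, formally,
\[
\Res(\ep U_0+\ep^2U_1)=\ep^2\sum_{|\nu|\le2}S_\nu\ee_\nu+\ep^3\sum_{|\nu|\le3}R_\nu\ee_\nu+\cdots .
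\]
Adding $\ep^3U_2$ replaces $R_\nu$ by $R_\nu+L_\nu U_{2\nu}$. It therefore suffices to prove
\begin{equation}\label{solv}
S_\nu=0\qquad\text{and}\qquad R_\nu\in\operatorname{Ran}L_\nu .
\end{equation}
Indeed, we then take for $U_{2\nu}$ the solution of $L_\nu U_{2\nu}=-R_\nu$ of least norm. This makes $U_2$ real. Also $U_{2\nu}\in C^2([0,T_0];H^N)$, because $R_\nu$ is a polynomial without constant term in derivatives of order at most $2$ of the amplitudes of $U_0,U_1$.

\emph{Higher harmonics.} For $|\nu|=2$ we have $S_\nu=0$ by the definition of $Y$. For $|\nu|=2,3$ the matrix $L_\nu$ is invertible.

\emph{The mean field.} The range of $L_0$ is $\{0\}\times\mathbb C$. On the zeroth harmonic, $\nabla=\ep\nabla'$ and $\G_0=-\ep^2h\Delta'+\cdots$. Hence $S_0=(0,\pl_t'\psi_{00}+\zeta_{10}-B_0)^T=0$. In the first component of $\mcQ+\mcC$, every term except $-\nabla\cdot(\zeta\nabla\psi)$ begins with $\G_0$ or $\Delta$, and so does not contribute to $R_0$. The first component of $R_0$ is therefore
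\[
\pl_t'\zeta_{10}+h\Delta'\psi_{00}+2\sum_j\om_j\xi_j\cdot\nabla'|\psi_{0j}|^2,
\]
which vanishes by the second equation of \eqref{mod}.

\emph{The carrier waves.} By conjugation it suffices to treat $\nu=j$. The range of $L_j$ is the kernel of $\ell(f_1,f_2)=f_1/(2\ii\om_j)+f_2/2$. Put $\mathsf c=\nabla\om_j\cdot\nabla'$ and $\mathsf H=\nabla'\cdot\mathcal H_\om(\xi_j)\nabla'$. Squaring the Taylor series of $\om$ gives
\[
g_0(\xi_j+\ep D')=\om_j^2-2\ii\ep\om_j\mathsf c-\ep^2(\mathsf c^2+\om_j\mathsf H)+\cdots .
\]
The product of two first harmonics has even $|\nu|$, and $\psi_{00}$ enters $\mcQ$ only at order $\ep^3$. So only the linear terms contribute to $S_j$, and
\[
S_j=(\ii\om_j,1)^T(\pl_t'+\mathsf c)\psi_{0j}=0 .
\]
At order $\ep^3$ the nonlinear terms come from $\mcC_0(U_0)$ and from pairing a first harmonic of $U_0$ with $Y$, $\zeta_{10}$ or $\nabla'\psi_{00}$ in $\mcQ$. Using $(\pl_t'+\mathsf c)\psi_{0j}=0$ again, we find
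\begin{align*}
R_j={}&\begin{pmatrix}\ii\om_j(\pl_t'+2\mathsf c)\psi_{1j}+\om_j\mathsf H\psi_{0j}\\ \pl_t'\psi_{1j}\end{pmatrix}-\begin{pmatrix}C_j\\D_j\end{pmatrix}\\
&+\begin{pmatrix}\kappa_j\zeta_{10}\psi_{0j}\\0\end{pmatrix}+\ii\psi_{0j}\,\xi_j\cdot\nabla'\psi_{00}\begin{pmatrix}\ii\om_j\\1\end{pmatrix}.
\end{align*}
Since $\zeta_{10}=B_0-\pl_t'\psi_{00}$, this gives $\ell(R_j)=(\pl_t'+\mathsf c)\psi_{1j}-E_j=0$. Thus \eqref{solv} holds in all cases.
\end{proof}

We now fix $W=(\zeta_a,\psi_a)^T$ as in \eqref{W}, and $\Phi_a,v_a,b,r_i$ as in Proposition \ref{flow}. For every $k$ we have
\begin{equation}\label{res}
|r_i|_{H^k}+|\pl_tr_i|_{H^k}\le C_k\,\ep\delta,\qquad i=0,1,2 .
\end{equation}

\section{Justification}\label{S4}

We write $\ul f=f|_{z=\zeta}$ for the trace on the exact surface, and regard functions of $X$ as functions on $\Omega$ independent of $z$. With $D_t=\pl_t+v\cdot\nb$, the free-surface Euler equations are
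\begin{equation}\label{euler}
\begin{gathered}
D_tv+\nb(P+z)=0,\quad\nb\cdot v=0\quad\text{in }\Omega,\\
\pl_t\zeta=\bN\cdot\ul v,\qquad\ul P=0,\qquad v_{d+1}|_{z=-h}=0 .
\end{gathered}
\end{equation}
At each time, $P$ is determined by $(\zeta,v)$ through $-\Db P=\sum\pl_iv_k\pl_kv_i$, $\ul P=0$ and $\pl_zP|_{z=-h}=-1$. The Taylor coefficient is $\mathfrak a=-\ul{\pl_zP}$. We use the following local result of Wang, Zhang, Zhao and Zheng \cite[Theorems 1.1 and 1.3]{WZZZ}, rescaled from depth $1$ to depth $h$.

\begin{theorem}\label{local}
Let $\zeta(0)\in H^N(\R^d)$, and let $v(0)\in H^N(\Omega)$ be divergence free and tangent to the bottom. Suppose that $h+\zeta$ and $\mathfrak a$ have positive lower bounds at $t=0$. Then \eqref{euler} has a unique solution on a maximal interval $[0,T^*)$, $T^*>0$, with $(\zeta,v)$ continuous in time with values in $H^N(\R^d)\times H^N(\Omega)$.

If $T^*<\infty$, then at least one of the following fails on $[0,T^*)$: the mean curvature of the surface is bounded in $L^2\cap L^\infty$; $v$ is bounded in $W^{1,\infty}$; $h+\zeta$ and $\mathfrak a$ have positive lower bounds.
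\end{theorem}

\begin{remark}\label{class}
If $v(0)$ is irrotational, it remains so. Then $v=\nb\Phi$, with $\Phi$ normalized by Bernoulli's law, and $U=(\zeta,\ul\Phi)^T$ solves \eqref{ww}; see \cite[Chapter 1]{Lannes}.

The result of \cite{G} is stated in Lannes' class $E^N_T$ (denoted $E^N_{1,T}$ there). Write $\ul v=(V,w)$ and $\mathfrak P=|D|(1+h|D|)^{-1/2}$. The class consists of the $U\in C([0,T];H^{7/2}\times\dot H^2)$ for which
\[
|\zeta|_{H^N}+|\mathfrak P\psi|_{H^3}+\sum_{1\le|\alpha|\le N}|\mathfrak P(\pl^\alpha\psi-w\pl^\alpha\zeta)|_2
\]
is bounded. Our solution belongs to it for $T<T^*$. Indeed, $V,w\in H^{N-1/2}$ and $\nabla\psi=V+w\nabla\zeta\in H^{N-1}$, and for $\pl^\alpha=\pl^\beta\pl_i$ we have
\[
\pl^\alpha\psi-w\pl^\alpha\zeta=\pl^\beta V_i+[\pl^\beta,w]\pl_i\zeta\in H^{1/2}.
\]
Solutions in $E^N_T$ are unique as long as $h+\zeta$ and $\mathfrak a$ have positive lower bounds, by the uniqueness part of \cite[Theorem 4.16]{Lannes}.
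\end{remark}

To compare such a solution with the approximate flow, we put $n=N-1\ge4$ and
\[
\eta=\zeta-\zeta_a,\qquad u=v-v_a,\qquad q=P+z+b,\qquad M=|\eta|_{H^n}+\|u\|_{H^n}+\delta .
\]
If $|\eta|_{H^n}\le\ep$, then $\Omega\subset S$, so that $u$ and $q$ are defined in $\Omega$. Moreover, $\zeta$ then has norm $\lesssim\ep$ in $\mcA^n$, where
\[
\mcA^k=W^{k,\infty}+H^k .
\]
In particular $|\zeta|_{W^{2,\infty}}\lesssim\ep$, so the Sobolev and trace inequalities on $\Omega$ hold with uniform constants. For $F$ defined on $S$ we write $F^\sharp=F|_{z=\zeta}-F|_{z=\zeta_a}$.

Fix a smooth function $\theta(z)$ equal to $0$ for $z\le-\frac12$ and to $1$ for $z\ge-\frac14$. For $\alpha\in\mathbb N_0^d$, let $Z^\alpha$ be the operator obtained by multiplying out
\[
\prod_{i=1}^d\big(\pl_i+\theta\,(\pl_i\zeta)\,\pl_z\big)^{\alpha_i}
\]
\emph{as if the coefficients were constant}, and placing them on the left. Its coefficients thus contain only first derivatives of $\zeta$.

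\begin{lemma}\label{calc}
Assume $|\eta|_{H^n}\le\ep$.
\begin{enumerate}
\item If $k\ge2$, all $|\beta_l|\le k$, and $\sum_{l\ge0}|\beta_l|\le2k-2$, then on $\Omega$, and likewise on $\R^d$,
\[
\Big\|\pl^{\beta_0}f\prod_{l\ge1}\pl^{\beta_l}g_l\Big\|_2\lesssim\|f\|_{H^k}\prod_{l\ge1}\|g_l\|_{\mcA^k}.
\]
In particular, $\mcA^k$ is an algebra which acts on $H^k$.
\item Let $3\le k\le N$ and $|\eta|_{H^k}\le\ep$. If $F$ and each of its derivatives in $(X,z)$ are bounded by $C\ep$ on $S$, then $|\ul F|_{\mcA^k}\lesssim\ep$ and
\[
|F^\sharp|_{H^k}+|\pl^\alpha F^\sharp-\ul{\pl_zF}\,\pl^\alpha\eta|_{H^1}\lesssim\ep|\eta|_{H^k},\qquad|\alpha|\le k .
\]
\item Let $2\le k\le n$ and $|\eta|_{H^{k+1}}\le\ep$. If $\nb f\in L^2(\Omega)$, $\ul f=\ul{f_0}$ and $\pl_zf|_{z=-h}=0$, then
\[
\|f-f_0\|_{H^{k+1}}\lesssim\|\Db f\|_{H^{k-1}}+\|\nb f_0\|_{H^k}.
\]
\item For $f\in H^n(\Omega)$ we have $|\ul f|_{H^{n-1}}\lesssim\|f\|_{H^n}$. For $f\in H^{n+1}(\Omega)$ and $|\alpha|\le n$,
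\[
\pl^\alpha\ul f=\ul{Z^\alpha f}+\ul{\pl_zf}\,\pl^\alpha\eta+\ul{\rho_\alpha f},\qquad\text{where }\|\rho_\alpha f\|_{H^1}\lesssim\ep\|f\|_{H^n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that all $g_l\in H^k$. In dimension at most $3$, factors of order at most $k-2$ lie in $L^2\cap L^\infty$, and factors of order $k-1$ lie in $L^2\cap L^4$. If one factor has order $k$, all others have order at most $k-2$. Otherwise at most two have order $k-1$. H\"older's inequality applies in both cases.

(2) Differentiate $F(X,\zeta_a+\eta)-F(X,\zeta_a)$ at most $k+1$ times. We get one term bounded by $C\ep|\eta|$, and terms bounded by $C\ep\prod|\pl^{\beta_l}\eta|$ with $\sum|\beta_l|\le k+1\le2k-2$. Part (1) covers all of them except the one containing $k+1$ derivatives of a single $\eta$, and that term cancels in the stated difference. Finally, $\ul F=F|_{z=\zeta_a}+F^\sharp$.

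(3) For the flat strip this is the classical estimate for the mixed boundary value problem. The map $(X,z)\mapsto(X,z+\theta(z)\zeta)$ takes the flat strip onto $\Omega$ and is the identity near the bottom. By (1), it changes the norms involved by bounded factors. Up to the Jacobian $1+\theta'\zeta$, it turns $\Db$ into $\nb\cdot(I+B)\nb$ with $\|B\|_{\mcA^k}\lesssim\ep$. Since $\|B\nb f\|_{H^k}\lesssim\ep\|\nb f\|_{H^k}$, a Neumann series gives a solution with the stated bound. It equals $f$, by uniqueness of solutions of finite energy.

(4) By the chain rule, $\pl^\alpha\ul f$ is the trace of a sum of terms
\[
\pl_{X,z}^\gamma f\,\prod_l\pl^{\beta_l}\pl_{i_l}\zeta,\qquad|\gamma|+\sum|\beta_l|=|\alpha| .
\]
Those with $|\gamma|=|\alpha|$ give $\ul{Z^\alpha f}$. If $|\alpha|\le1$ there are no others, and we take $\rho_\alpha f=-\pl_zf\,\pl^\alpha\eta$. If $|\alpha|\ge2$, the only term with $|\gamma|\le1$ is $\pl_zf\,\pl^\alpha\zeta$. We then let $\rho_\alpha f$ be the sum of $\pl_zf\,\pl^\alpha\zeta_a$ and the terms with $2\le|\gamma|<|\alpha|$. The latter are products of derivatives of $\nb f$ and of at least one factor $\nabla\zeta$, each of order at most $n-2$, with total order at most $n-1$. Part (1) with $k=n-1$ bounds them in $H^1$, because $n\le2(n-1)-2$. For $|\alpha|\le n-1$ all three terms of the formula are traces of functions with $H^1$-norm $\lesssim\|f\|_{H^n}$, which gives the first claim.
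\end{proof}

\begin{proposition}\label{stab}
Consider an irrotational solution from Theorem \ref{local}, and let $t_1<T^*$, $t_1\le T_0/\ep$. If $M\le\ep$ on $[0,t_1]$, then $\mathfrak a\ge\frac12$ and $M(t)\lesssim M(0)$ on $[0,t_1]$.
\end{proposition}

\begin{proof}
The solution has one derivative more than $M$ measures, and $q\in H^{n+1}(\Omega)$ by elliptic regularity. This justifies the integrations by parts below; no bound on these higher norms is used.

\emph{Step 1: the equations for the error.} The identity $\pl_tv_a+v_a\cdot\nb v_a=\nb b$ holds exactly in $S$. Subtracting it from \eqref{euler} and using the definitions of $r_1,r_2$, we obtain
\begin{align}
D_tu+\nb q&=-u\cdot\nb v_a,\label{e1}\\
\pl_t\eta+\ul{\nabla\Phi_a}\cdot\nabla\eta&=\bN\cdot\ul u+\bN_a\cdot v_a^\sharp-r_1,\label{e2}\\
\ul q&=\eta+b^\sharp+r_2.\label{e3}
\end{align}
The field $u$ is divergence free, curl free and tangent to the bottom. Furthermore,
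\begin{equation}\label{e4}
\Db q=-\sum_{i,k}\pl_iu_k\,\pl_k(u+2v_a)_i,\qquad\pl_zq|_{z=-h}=0 .
\end{equation}

\emph{Step 2: the Taylor coefficient.} By \eqref{res} and Lemma \ref{calc}(1),(2), we have $|\ul q|_{H^n}+\|\Db q\|_{H^{n-2}}\lesssim M$. Lemma \ref{calc}(3) with $k=n-1$ and $f_0=\ul q$ gives
\begin{equation}\label{q}
\|q\|_{H^n}\lesssim M .
\end{equation}
Then \eqref{e1} and \eqref{e2} give $\|\pl_tu\|_{H^{n-1}}+|\pl_t\eta|_{H^{n-1}}\lesssim M$.

After flattening, the problem \eqref{e3}, \eqref{e4} has coefficients and data which are $C^1$ in $t$, so we may differentiate it in time. We find $\|\Db\pl_tq\|_{H^1}\lesssim M$ and $\pl_z\pl_tq|_{z=-h}=0$. On the surface, $\pl_tq$ agrees with
\[
f_0=(1+\ul{\pl_zb})\pl_t\eta+(\pl_tb+\pl_t\zeta_a\,\pl_zb)^\sharp+\pl_tr_2-\pl_t\zeta\,\pl_zq,
\]
and $\|f_0\|_{H^3}\lesssim M$. Lemma \ref{calc}(3) with $k=2$ gives $\|\pl_tq\|_{H^3}\lesssim M$. Since $\mathfrak a=1+\ul{\pl_z(b-q)}$ and $M\le\ep$, Sobolev's inequality yields
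\begin{equation}\label{a}
|\mathfrak a-1|_{W^{1,\infty}}+|\pl_t\mathfrak a|_\infty+|\pl_t\zeta|_{W^{1,\infty}}+\|v\|_{W^{1,\infty}}\lesssim\ep .
\end{equation}
In particular $\mathfrak a\ge\frac12$.

\emph{Step 3: the differentiated equations.} For $|\alpha|\le n$ put $u_\alpha=Z^\alpha u$ and $\eta_\alpha=\pl^\alpha\eta$. We write $\equiv$ for equality up to a term of $L^2$-norm $\lesssim\ep M$.

Apply $\pl^\alpha$ to \eqref{e3}, using Lemma \ref{calc}(4) on the left and Lemma \ref{calc}(2) on the right. This gives
\[
\ul{Z^\alpha q}+\ul{\pl_zq}\,\eta_\alpha+\ul{\rho_\alpha q}=(1+\ul{\pl_zb})\eta_\alpha+\sigma_\alpha,\qquad|\sigma_\alpha|_{H^1}\lesssim\ep M .
\]
Hence $q_\alpha=Z^\alpha q+\rho_\alpha q-\sigma_\alpha$ satisfies
\begin{equation}\label{d1}
\ul{q_\alpha}=\mathfrak a\eta_\alpha,\qquad\|q_\alpha-Z^\alpha q\|_{H^1}\lesssim\ep M,\qquad\|q_\alpha\|_2\lesssim M .
\end{equation}

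Next apply $Z^\alpha$ to \eqref{e1} and to $\nb\cdot u=0$. The first derivatives in $(t,X,z)$ of the coefficients of $Z^\alpha$ are bounded by $C\ep$. Also $[\pl^\gamma_{X,z},v]\cdot\nb u\equiv0$ for $|\gamma|\le n$, by Lemma \ref{calc}(1) and $\|v\|_{\mcA^n}\lesssim\ep$. Therefore
\begin{equation}\label{d2}
D_tu_\alpha+\nb q_\alpha\equiv0,\qquad\nb\cdot u_\alpha\equiv0 .
\end{equation}
Near the bottom $Z^\alpha=\pl^\alpha$, so $u_\alpha$ is tangent to the bottom.

Finally apply $\pl^\alpha$ to \eqref{e2}. By \eqref{res} and Lemma \ref{calc}(1),(2) with $k=n$,
\[
\pl_t\eta_\alpha+\ul{\nabla\Phi_a}\cdot\nabla\eta_\alpha\equiv\pl^\alpha(\bN\cdot\ul u).
\]
We expand the right-hand side by Leibniz' rule. The terms in which both factors are differentiated are $\equiv0$, by Lemma \ref{calc}(1) with $k=n-1$. By Lemma \ref{calc}(4), $\bN\cdot\pl^\alpha\ul u\equiv\bN\cdot\ul{u_\alpha}$. For $\alpha\ne0$ there remains $\pl^\alpha\bN\cdot\ul u\equiv-(V-\ul{\nabla\Phi_a})\cdot\nabla\eta_\alpha$, and for $\alpha=0$ this last expression is itself $\equiv0$. Thus
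\begin{equation}\label{d3}
(\pl_t+V\cdot\nabla)\eta_\alpha\equiv\bN\cdot\ul{u_\alpha}.
\end{equation}

\emph{Step 4: the energy.} The domain is transported by the divergence-free field $v$. So \eqref{d2}, \eqref{d1} and the divergence theorem give
\[
\frac12\frac{d}{dt}\int_\Omega|u_\alpha|^2=\int_\Omega u_\alpha\cdot D_tu_\alpha=-\int_{\R^d}\mathfrak a\eta_\alpha\,\bN\cdot\ul{u_\alpha}\,dX+O(\ep M^2),
\]
while \eqref{d3} and \eqref{a} give
\[
\frac12\frac d{dt}\int_{\R^d}\mathfrak a\eta_\alpha^2\,dX=\int_{\R^d}\mathfrak a\eta_\alpha\,\bN\cdot\ul{u_\alpha}\,dX+O(\ep M^2).
\]
The surface integrals cancel. Hence
\[
\mathcal F=\delta^2+\sum_{|\alpha|\le n}\Big(\int_\Omega|u_\alpha|^2+\int_{\R^d}\mathfrak a\eta_\alpha^2\Big)\qquad\text{satisfies}\qquad\frac{d\mathcal F}{dt}\lesssim\ep M^2 .
\]
Since $u$ is divergence free and curl free, each component of $\pl_zu$ is a linear combination of horizontal derivatives of $u$. Consequently
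\[
\|u\|_{H^n}\lesssim\sum_{|\alpha|\le n}\|\pl^\alpha u\|_2\lesssim\sum_{|\alpha|\le n}\|u_\alpha\|_2+\ep\|u\|_{H^n},
\]
and $\mathcal F$ is comparable to $M^2$. Gronwall's lemma gives $M(t)\lesssim\ee^{C\ep t}M(0)\lesssim M(0)$.
\end{proof}

We can now state and prove the justification theorem.

\begin{theorem}\label{main}
Adopt Notation \ref{nota}, including \eqref{nonres}, and let $N\ge5$ and $T_0>0$. Let $U_{a,1}=U_0+\ep U_1$ be given by \eqref{ansatz}, where the amplitudes solve \eqref{mod} with the data \eqref{data}. For every $c_0>0$ there are $\ep_0\in(0,1]$ and $C>0$ with the following property. If $0<\ep\le\ep_0$ and $U^0\in H^{N+1}\times\dot H^{N+1}$ satisfies
\[
|\ep U^0-\ep U_{a,1}(0,\cdot)|_{H^N\times\dot H^N}\le c_0\,\ep^{3-d/2},
\]
then \eqref{ww} has a unique solution $U\in E^N_{T_0/\ep}$ with $U(0)=\ep U^0$, and
\[
|U(t)-\ep U_{a,1}(t,\cdot)|_{H^{N-1}\times\dot H^{N-1}}\le C\ep^{3-d/2}\qquad\text{for }0\le t\le T_0/\ep .
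\]
\end{theorem}

\begin{proof}
Constants may now also depend on $c_0$. We pass between $\psi$ and $u$ by the identity
\begin{equation}\label{trace}
\ul{\Phi-\Phi_a}=(\psi-\psi_a)-r_0-\Phi_a^\sharp .
\end{equation}

At $t=0$, the hypothesis and \eqref{close} give $|\eta|_{H^N}+|\psi-\psi_a|_{\dot H^N}\lesssim\delta$. By \eqref{res} and Lemma \ref{calc}(2) with $k=N$, the gradient of \eqref{trace} has $H^n$-norm $\lesssim\delta$. Lemma \ref{calc}(3), with $k=n$, $f=\Phi-\Phi_a$ and $f_0=\ul f$, gives $M(0)\lesssim\delta$. The estimate \eqref{q} uses only the boundary value problem \eqref{e3}, \eqref{e4} at a fixed time, so $\mathfrak a\ge\frac12$ at $t=0$. Also $v(0)\in H^N(\Omega)$, by elliptic regularity and $U^0\in H^{N+1}\times\dot H^{N+1}$. Thus Theorem \ref{local} provides a solution on $[0,T^*)$.

As long as $M\le\ep$, Proposition \ref{stab} gives $M\le C\delta\le C\ep^2\le\ep/2$. By continuity, $M\le C\delta$ and $\mathfrak a\ge\frac12$ for all $t<T^*$ with $t\le T_0/\ep$. For these times and fixed $\ep$, the elevation is bounded in $H^4$, so the mean curvature is bounded in $L^2\cap L^\infty$. Moreover $v$ is bounded in $W^{1,\infty}$ and $h+\zeta\ge\frac12$. Theorem \ref{local} therefore gives $T^*>T_0/\ep$. By Remark \ref{class}, $U$ is the unique solution in $E^N_{T_0/\ep}$.

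Finally, $\pl_i\,\ul{\Phi-\Phi_a}=\ul{u_i}+\ul{u_{d+1}}\,\pl_i\zeta$ has $H^{n-1}$-norm $\lesssim M$, by Lemma \ref{calc}(1),(4). Hence \eqref{trace} gives $|U-W|_{H^n\times\dot H^n}\lesssim M\lesssim\delta$, and \eqref{close} completes the proof.
\end{proof}

\begin{remark}
(1) Theorem \ref{main} contains \cite[Theorem 4.2]{G}, with the same regularity assumptions, norms and rate. The time $T$ of that theorem can be taken equal to $T_0$, and $C$ does not depend on $|U^0|_{H^{N+1}\times\dot H^{N+1}}$. The depth and Taylor conditions imposed there on $U^0$ follow from the other hypotheses for small $\ep$.

(2) The number of carrier waves plays no role. With $\nu\in\mathbb Z^J$, the same proof applies to any $J$ waves satisfying \eqref{nonres}.
\end{remark}

\end{document}
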